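# From linear to nonlinear stability: The infinite sequence of quasi-periodic regimes of charged particles trapped in a dipole magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the nonlinear stability of the equatorial periodic orbit of the Störmer problem at every energy $0<h<1/32$. The orbit is elliptic in an infinite sequence of windows separated by open gaps. At every energy of every window, resonances included, it is stable and surrounded by a positive measure of quasi-periodic orbits. It is stable at the upper edge of each window and unstable at the lower edge. The $n$-th set of quasi-periodic orbits has a phase space volume of order $n\exp(-2\pi n\sqrt{2/3})$. This proves the existence of the three sets found numerically by Xie and Liu and of the further sets that they anticipated. No numerical integration is used.

> **A linearly stable periodic orbit need not be stable. The Kolmogorov–Arnold–Moser (KAM) theorem supplies quasi-periodic orbits around it when a nonlinear coefficient, the twist, is nonzero and strong resonances are absent. Far from an integrable limit these conditions usually have to be checked by computer. For equatorial orbits in a dipole field, we show that the leading nonlinear term can be written as a negative definite form at all trapped energies at once. This decides the stability of the whole family. An analysis near the saddle of the potential then gives the size of the regular regions, which soon become too small for a phase space scan to resolve.**

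## I. Introduction

The motion of a charged particle in a dipole field was studied by Störmer [1] and is the basic model of the radiation belts [2]. Particles in the potential valley are trapped when their dimensionless energy $h$ is below $1/32$. At each such energy there is one periodic orbit in the equatorial plane. De Vogelaere [3] found that it is linearly stable and unstable in infinitely many alternating energy intervals. Cascades of this kind occur in many systems near an escape energy, and their geometric spacing is known [4,5].

Less is known about the nonlinear problem. Braun proved the existence of KAM tori at small energies [6] and later derived two classes of tori at radiation belt energies [7]. Xie and Liu [8] computed Lyapunov exponents and found three prominent sets of quasi-periodic orbits, attached to the first three stable intervals. They anticipated a smaller set for each remaining interval. Later computations mapped further islands, including some above $1/32$, and the periodic families that end on equatorial orbits [9,10]. To our knowledge, neither the high-energy sets of Ref. [8] nor the anticipated ones have been established by proof.

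The goal of this paper is to classify the nonlinear stability of all trapped equatorial orbits and to measure the associated sets. Two earlier ideas are used. Ortega [11] obtained the twist of a nonlinear Hill equation from a cubic term of one sign. No such sign is visible in the Störmer problem, and our main step is to produce one. Near $h=1/32$ we use the return map for a loop to a saddle-center, developed by Lerman [12], Mielke, Holmes and O'Reilly [13], and Grotta Ragazzo [14].

## II. The Störmer Problem

In the units of Ref. [8], motion in the meridian plane has the Hamiltonian

$$H=\frac12(p_\rho^2+p_z^2)+\frac12\Big(\frac1\rho-\frac{\rho}{r^3}\Big)^2,\qquad r^2=\rho^2+z^2 .$$

The potential has a saddle of height $1/32$ at $\rho=2$, $z=0$. We fix $H=h=v^2/2$ with $0<v<1/4$.

Let $\lambda$ be the latitude, $p$ its momentum, $x=\ln r$ and $u=1/r$. A prime denotes the derivative with respect to Störmer's time $\tau$, where $d\tau=dt/r^2$. The motion takes place on the zero level of

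$$r^2(H-h)=\frac{p_x^2+(1-u)^2}{2}-\frac{h}{u^2}+e_0+\frac{2+u^2}{6}\lambda^4+O(\lambda^6),\qquad e_0=\frac{p^2+(1-u^2)\lambda^2}{2}. \tag{1}$$

Let $O_h$ be the trapped periodic orbit with $\lambda=p=0$, and let $T$ be its period in $\tau$. Along $O_h$ we put

$$X=u'/u,\quad \delta=1-u,\quad \Omega=2u-1,\quad R=v/u,\quad w=\delta/\Omega .$$

Equation (1) gives

$$X^2+\delta^2=R^2,\qquad X'=\delta\Omega-X^2,\qquad R'=-XR. \tag{2}$$

Writing $\delta=R\cos\psi$ and $X=R\sin\psi$, we find $\psi'=\Omega$ and $\Omega^2=1-4v\cos\psi$. Hence

$$0<\Omega<\sqrt2,\qquad w>-1/6. \tag{3}$$

Small deviations from the equatorial plane obey the Hill equation

$$\lambda''+(1-u^2)\lambda=0. \tag{4}$$

In terms of $P=p+2X\lambda$, it reads

$$\lambda'=P-2X\lambda,\qquad P'=2XP-3(\delta^2+2X^2)\lambda. \tag{5}$$

Let $F$ be the Poincaré map of $O_h$ on its energy surface, with $\zeta=(\lambda,p)$ as coordinates. It is analytic, area preserving and odd. Its linear part $M$ is the monodromy matrix of Eq. (4). We call $O_h$ *stable* if the origin is Lyapunov stable for $F$.

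Let $\theta(h)/\pi$ be the mean number of zeros per period of a solution of Eq. (4). By Floquet theory, $\theta$ is continuous. It lies in $\pi\mathbb Z$ exactly when $|\operatorname{tr}M|\ge2$. Otherwise $M$ is symplectically conjugate to the clockwise rotation by $\theta$.

We use three published theorems.

* **KAM theorem** [15,16]. Consider an analytic integrable map of a closed annulus with nonzero twist. Every exact area-preserving analytic map close enough to it, on a fixed complex neighborhood, has invariant circles with Diophantine rotation numbers. They obey uniform analytic and Diophantine bounds, and they fill all but an arbitrarily small fraction of the annulus.
* **Simó's criterion** [17]. Let an analytic area-preserving map $(x,y)\mapsto(\bar x,\bar y)$ be given by $\bar x=x+\partial_{\bar y}\mathcal G$, $y=\bar y+\partial_x\mathcal G$, with $\mathcal G=\mathcal G(x,\bar y)$. A fixed point with double eigenvalue $1$ is stable if and only if $\mathcal G$ has a strict extremum there.
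* **Moser's normal form** [18,19]. Near a saddle-center of an analytic system with two degrees of freedom, there are analytic canonical coordinates $(\xi,\eta,\zeta_1,\zeta_2)$ in which the Hamiltonian depends only on $\xi\eta$ and $\zeta_1^2+\zeta_2^2$.

## III. Results

Our first result covers all trapped energies.

**Theorem 1.** *There are energies $0=h_0^-<h_0^+<h_1^-<h_1^+<\cdots\to1/32$ with the following properties.*

*(a) The orbit $O_h$ is elliptic in each window $W_n=(h_n^-,h_n^+)$, where $n\pi<\theta<(n+1)\pi$. It is hyperbolic in each gap $(h_n^+,h_{n+1}^-)$.*

*(b) For every $n\ge0$ and every $h\in W_n$, $O_h$ is stable. On its energy surface it is surrounded by quasi-periodic tori, whose share of a thin tube around $O_h$ tends to one as the tube shrinks. For each $n$ these tori fill a positive volume of the 4D phase space.*

*(c) The orbit is stable at every $h_n^+$ and unstable at every $h_n^-$ with $n\geq1$. Thus $O_h$ is stable if and only if $h\in\bigcup_n(h_n^-,h_n^+]$.*

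*(d) At each $h_n^+$, a family of elliptic periodic orbits that leave the equatorial plane branches off toward higher energies.*

All Lyapunov exponents vanish on these tori, since the flow on them is linear and the exponents occur in opposite pairs.

The second result describes the high-energy sets. Put $\varepsilon=1/32-h$. For a small fixed $\varepsilon_0$, let

$$\mathcal U=\{\,1/2<\rho<2,\ \ |z|+|p_z|<\varepsilon_0,\ \ 0<\varepsilon<\varepsilon_0\,\}.$$

For a non-equatorial orbit that stays in $\mathcal U$, let $\nu$ be its long-time mean number of equator crossings per radial oscillation.

**Theorem 2.** *Let $\mu=\exp(-\pi\sqrt{2/3})\approx0.0769$.*

*(a) There are constants $C^->C^+>\mu C^->0$ such that $1/32-h_n^\pm\sim C^\pm\mu^n$ as $n\to\infty$.*

*(b) There is a constant $C$ such that, for large $n$, the quasi-periodic tori in $\mathcal U$ with $h\in W_n$ and $n<\nu<n+1$ fill a 4D volume of at least $C^{-1}n\mu^{2n}$. All orbits that stay in $\mathcal U$ and have $\nu>n$, regular or not, fill a volume of at most $Cn\mu^{2n}$.*

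The ratio in part (a) is the one expected from Ref. [5]. The nonlinear statements are the main contribution. We first treat the linear problem.

**Lemma 1.** *The function $\theta$ is nondecreasing and maps $(0,1/32)$ onto $(0,\infty)$. If $|\operatorname{tr}M|\le2$ and $M\ne\pm\mathbb 1$, then $\partial_v\operatorname{tr}M\neq0$.*

*Proof.* Put $y_1=v^{1/3}u^2\lambda$ and $y_2=v^{-1/3}P/u^2$, and use $\psi$ as the time. Equation (5) becomes the $2\pi$-periodic system

$$\frac{dy_1}{d\psi}=\alpha_1y_2,\quad \frac{dy_2}{d\psi}=-\alpha_2y_1,\qquad \alpha_1=\frac{v^{2/3}u^4}{\Omega},\quad \alpha_2=\frac{3v^{4/3}(1+\sin^2\psi)}{u^6\Omega}.$$

At fixed $\psi$, the relation $u(1-u)=v\cos\psi$ gives $v\partial_v\ln u=-w$ and $v\partial_v\ln\Omega=-2w(1+w)$. By Eq. (3),

$$v\partial_v\ln\alpha_1=2(w^2-w+\tfrac13)>0,\qquad v\partial_v\ln\alpha_2=2(w^2+4w+\tfrac23)>0 .$$

Sturm comparison shows that $\theta$ is positive and nondecreasing, and that it tends to $0$ with $v$. As $h\to1/32$, the orbit spends an unbounded time near $u=1/2$, where $1-u^2\approx3/4$. Hence $\theta\to\infty$.

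In these variables, variation of constants gives $\partial_vM=M\mathbb JB$. Here $\mathbb J$ is the standard symplectic matrix, and $B$ is positive definite because both $\alpha_i$ increase. The symmetric part of $M\mathbb J$ has determinant $1-(\operatorname{tr}M)^2/4$ and vanishes only for $M=\pm\mathbb 1$. Under the hypotheses it is semidefinite and nonzero, so $\operatorname{tr}(M\mathbb JB)\ne0$. ∎

To show that no gap closes, we use monodromy in complex time, in the spirit of Ziglin [20]. Equation (2) is solved by

$$\Omega=2c\,\operatorname{dn}(c\tau,k),\qquad c=\tfrac12\sqrt{1+4v},\qquad k^2=\frac{8v}{1+4v}.$$

Thus $T=2\mathbf K/c$, where $\mathbf K$ and $\mathbf K'$ denote the complete elliptic integrals. We base $M$ at $\tau_0=1/c$.

**Lemma 2.** *The matrix $M$ never equals $\pm\mathbb 1$, and it does not tend to $\pm\mathbb 1$ along any sequence $h\to1/32$.*

*Proof.* The rectangle with corner $\tau_0$ and sides $T$ and $2i\mathbf K'/c$ contains one pole $\tau_*$ of $u$. There $1-u^2\sim(\tau-\tau_*)^{-2}$, so Eq. (4) has the exponents $(1\pm i\sqrt3)/2$. Let $V$ be the transfer matrix up a vertical side, and $M_1$ the one along the top. Going around the rectangle gives

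$$\operatorname{tr}(V^{-1}M_1^{-1}VM)=-2\cosh(\sqrt3\pi)<-200. \tag{6}$$

On the top side $\operatorname{dn}$ changes sign, so $u$ is replaced by $\delta$. The coefficient of Eq. (4) becomes $a=1-\delta^2\in[3/4,1]$, which has four monotone pieces per period. Along a solution, $\ln(p^2+a\lambda^2)$ changes by at most the total variation of $\ln a$, which is at most $4\ln(4/3)$ per period. So $M_1$ is bounded uniformly in $h$, and $|\operatorname{tr}M_1|<4$.

This contradicts Eq. (6) if $M=\pm\mathbb 1$. As $h\to1/32$, we have $\mathbf K'\to\pi/2$ and $\operatorname{dn}\to\operatorname{sech}$, so $V$ converges. The same contradiction then excludes $M\to\pm\mathbb 1$. ∎

We now turn to the nonlinear terms. Let $\phi_Q$ denote the time-one map of a Hamiltonian $Q(\zeta)$.

**Lemma 3.** *For every $0<h<1/32$, an odd analytic canonical change of coordinates brings $F$ to the form*

$$F=M\circ\phi_Q+O(|\zeta|^5), \tag{7}$$

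*where $Q$ is a negative definite quartic form.*

*Proof.* Where $X\ne0$, we solve Eq. (1) for $p_x$, use $x$ as the time, and label each value of $x$ by the time $\tau$ on $O_h$. The reduced Hamiltonian is $e_0+G_4+O(|\zeta|^6)$, with

$$G_4=\frac{2+u^2}{6}\lambda^4+\frac{e_0^2}{2X^2}. \tag{8}$$

The poles at the two turning points come only from the choice of sections. Indeed, by the implicit function theorem, the Taylor coefficients of the map from the section $x=x(\tau_0)$ to the section $x=x(\tau)$ are meromorphic in $\tau$ near the real axis. We may therefore integrate along a complex path from $\tau_0$ to $\tau_0+T$ that avoids the zeros of $X$. This gives $F=M\circ\phi_{Q_0}+O(|\zeta|^5)$, where

$$Q_0(\zeta)=\int G_4\,d\tau$$

is evaluated on the solution of Eq. (4) that starts at $\zeta$.

Suppose we add to $G_4$ the derivative, along Eq. (4), of a quartic form $E(\zeta,\tau)$ with $T$-periodic coefficients. This adds $E_0\circ M-E_0$ to $Q_0$, where $E_0=E(\cdot,\tau_0)$. Conjugating $F$ by $\phi_{E_0}$ has the same effect.

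The Appendix makes such additions in two stages. The first uses meromorphic coefficients and removes the poles, so the path can be returned to the real axis. The second uses continuous, piecewise smooth coefficients and makes the integrand negative definite at each $\tau$. Its integral is the required $Q$. ∎

**Lemma 4.** *Let an analytic area-preserving map $F$ have the form (7), with $M$ elliptic and $Q$ negative definite. Then the origin is stable and is a density point of the union of quasi-periodic invariant circles around it. Given any disc about the origin, all analytic area-preserving maps that fix the origin and are close enough to $F$ have such circles in that disc, with total area bounded below.*

*Proof.* We may take $M$ to be a rotation. Let $\bar Q$ be the average of $Q$ over the closure of the group generated by $M$. It is negative definite and invariant under $M$. Since $M$ acts semisimply on quartic forms, $\bar Q-Q=E_0\circ M-E_0$ for some $E_0$. We may therefore replace $Q$ by $\bar Q$.

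By homogeneity, $\bar Q$ is a negative multiple of the square of its action variable. So $\phi_{\bar Q}$ is integrable with nonzero twist. This also holds at the resonance $M^4=\mathbb 1$.

For $\sigma\to0$, choose integers $N$ with $N\sigma^2\to1$ and $M^N\to\mathbb 1$. The rescaled map $\sigma^{-1}F(\sigma\zeta)$ is $M$ composed with the time-$\sigma^2$ flow of $\bar Q$, up to $O(\sigma^4)$. The matrix $M$ commutes with this flow and has bounded powers. Hence $\sigma^{-1}F^N(\sigma\zeta)\to\phi_{\bar Q}(\zeta)$ on a small complex ball.

The KAM theorem gives invariant circles of $F^N$ that fill a fraction tending to one of an annulus of size $\sigma$. If $\mathcal C$ is such a circle, $F(\mathcal C)$ meets $\mathcal C$ by area preservation. Both are minimal sets of $F^N$, so they coincide. Finally, for a fixed small $\sigma$, the argument applies uniformly to all maps close to $F$. ∎

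*Proof of Theorem 1.* (a) By Lemma 1, $W_n=\{n\pi<\theta<(n+1)\pi\}$ is a nonempty interval. On the closed interval $\{\theta=n\pi\}$ we have $|\operatorname{tr}M|\ge2$, with equality at the ends. By Lemmas 1 and 2, $\partial_v\operatorname{tr}M\neq0$ wherever equality holds. This interval therefore has positive length, and $|\operatorname{tr}M|>2$ in its interior.

(b) Apply Lemmas 3 and 4. The last statement of Lemma 4 holds for an interval of energies, which gives positive 4D volume.

(c) At an edge, choose the sign so that $N=\pm M$ has eigenvalue $1$. Since $F$ is odd, $F$ and $-F$ have the same stability. By Lemma 2, there are linear canonical coordinates in which $N(x,y)=(x+\kappa y,y)$ with $\kappa\neq0$.

Just below $h_n^+$, the matrix $N$ is conjugate to a small counterclockwise rotation, so $\det(\zeta,N\zeta)>0$ for $\zeta\ne0$. At the edge this determinant is $-\kappa y^2$. Hence $\kappa<0$ at $h_n^+$, and in the same way $\kappa>0$ at $h_n^-$. By Eq. (7), the generating function of $\pm F$ is

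$$\mathcal G=\tfrac12\kappa\bar y^2+Q(x,\bar y)+O(|(x,\bar y)|^6).$$

For $\kappa<0$ it has a strict maximum at the origin. For $\kappa>0$ it is negative on one axis and positive on the other. Simó's criterion proves (c).

(d) Fixed points of $\pm F$ are critical points of $\mathcal G$. At such a point,

$$2-\operatorname{tr}D(\pm F)=\frac{\det\operatorname{Hess}\mathcal G}{1+\partial_x\partial_{\bar y}\mathcal G}. \tag{9}$$

For $h$ near $h_n^+$, eliminate $\bar y$ from $\partial_{\bar y}\mathcal G=0$. This leaves an even function

$$\alpha(h-h_n^+)x^2+Q(1,0)x^4+\cdots .$$

The origin becomes hyperbolic as $h$ increases, and $\partial_v\operatorname{tr}M\ne0$, so Eq. (9) gives $\alpha>0$. Two nondegenerate maxima therefore appear for $h>h_n^+$. They are elliptic by Eq. (9). ∎

*Proof of Theorem 2.* The linearization at the saddle has the real rate $\Lambda=1/\sqrt{32}$ and the frequency $\omega=\sqrt3/8$. Put $\gamma=\omega/\Lambda=\sqrt{3/2}$, so that $\mu=e^{-\pi/\gamma}$. In Moser's coordinates,

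$$H-\tfrac1{32}=\mathcal H(J,I)=-\Lambda J+\omega I+O(J^2+I^2),\qquad J=\xi\eta,\quad I=|\zeta|^2/2 .$$

The equatorial phase plane is $\zeta=0$. To see this, write it as an invariant analytic graph $\zeta_1+i\zeta_2=g(\xi,\eta)$. A lowest-order term $\xi^j\eta^l$ of $g$ would require $\Lambda(l-j)=\pm i\omega$, which is impossible.

At $h=1/32$ this plane contains a homoclinic loop. We choose signs so that the loop leaves the saddle through $\eta=d$ and returns through $\xi=d$, for a small $d>0$. If $\varepsilon_0$ is small, every orbit that stays in $\mathcal U$ crosses $\xi=d$ once per radial oscillation.

Put $s=\varepsilon+\omega I$, so that $J=(s/\Lambda)(1+O(s))$. The passage from $\xi=d$ to $\eta=d$ takes the time $\ln(d^2/J)/|\mathcal H_J|$, during which $\zeta$ rotates at the rate $\mathcal H_I$. The rest of the loop takes a bounded time. It acts by an analytic area-preserving map $A\zeta+O(\varepsilon|\zeta|+|\zeta|^2)$. The return time is therefore

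$$\mathcal T=\Lambda^{-1}\ln(1/s)+O(1). \tag{10}$$

Set $\zeta=\sqrt{2\varepsilon/\omega}\,Z$ and $\varphi=\gamma\ln(\Lambda d^2/\varepsilon)$. As $\varepsilon\to0$, the return map satisfies

$$F_\varepsilon(Z)=A\operatorname{Rot}\!\big(\varphi-\gamma\ln(1+Z_1^2+Z_2^2)\big)Z+o(1) \tag{11}$$

uniformly on a fixed complex ball. Here Rot denotes clockwise rotation.

(a) Equation (11) gives $\operatorname{tr}M=2\chi\cos(\varphi-\varphi_0)+o(1)$ for some $\varphi_0$, where $4\chi^2=2+\sum A_{ij}^2$. Thus $\chi\ge1$, with equality only if $A$ is a rotation. In that case $DF_\varepsilon(0)\to\mathbb 1$ along a sequence. This is excluded by Lemma 2, because $DF_\varepsilon(0)$ is conjugate to $M$ by uniformly bounded matrices. So $\chi>1$.

Across each window the trace runs monotonically between $2$ and $-2$. For large $\varphi$ there is therefore exactly one window between consecutive extrema of the cosine. Its edges approach the solutions of $|\cos(\varphi-\varphi_0)|=1/\chi$. Increasing $\varphi$ by $\pi$ multiplies $\varepsilon$ by $\mu$, which proves (a).

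(b) *Lower bound.* Let $\varphi_*=\varphi_0+\pi/2$. At $\varphi=\varphi_*$, the limit map in Eq. (11) and its negative have the form (7), with $Q=-\gamma|Z|^4/4$ and an elliptic linear part. Lemma 4 applies whenever $\varepsilon$ is small and $\varphi$ lies within a small fixed distance of $\varphi_*+\pi\mathbb Z$. It gives invariant circles in a small fixed disc of the $Z$ plane, with area bounded below.

In $W_n$ these energies form an interval of length of order $\mu^n$. The circles have an area of order $\mu^n$ in the $\zeta$ plane, and Eq. (10) gives $\mathcal T$ of order $n$. The Liouville volume $\int\mathcal T\,d\varepsilon\,d^2\zeta$ is therefore at least $C^{-1}n\mu^{2n}$.

The angle swept by $(z,p_z)$ in one return is a continuous lift of the angular increment of $F_\varepsilon$, expressed in those coordinates. The maps $F_\varepsilon$ are uniformly smooth, so this angle differs from its linearized value by $O(|Z|)$, uniformly in $n$. Each half turn contains one zero of $z$, and $\theta/\pi$ is close to $n+1/2$. Thus $n<\nu<n+1$ if the disc is small.

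*Upper bound.* Every orbit satisfies the exact equation

$$\ddot z+3r^{-5}(1-\rho^2/r^3)\,z=0 .$$

Near the saddle the coefficient is $\omega^2+O(|\xi|+|\eta|+|\zeta|)$. The error has a bounded integral over one return, because $\xi$ and $\eta$ vary exponentially and $|\zeta|\mathcal T=O(\sqrt s\ln(1/s))$. By the Prüfer transformation, the number of zeros of $z$ in one return is

$$\mathcal N=\omega\mathcal T/\pi+O(1)=(\gamma/\pi)\ln(1/s)+O(1).$$

Let $\mathcal E$ be the invariant set of points of the section whose orbits stay in $\mathcal U$ and have $\nu>n$. Let $m_0$ be its measure for the invariant measure $dm=d\varepsilon\,d^2\zeta$. We may assume $m_0>0$. Since $m\{s<e^{-y}\}\le Ce^{-2y}$,

$$\int_{\mathcal E}\ln(1/s)\,dm\le\int_0^\infty\min(m_0,Ce^{-2y})\,dy\le m_0\big[\tfrac12\ln(1/m_0)+C'\big]. \tag{12}$$

Birkhoff's ergodic theorem gives $nm_0\le\int_{\mathcal E}\mathcal N\,dm$. With Eq. (12), this yields $\ln(1/m_0)\ge2\pi n/\gamma-O(1)$, that is, $m_0=O(\mu^{2n})$. Equations (10) and (12) then give $\int_{\mathcal E}\mathcal T\,dm=O(n\mu^{2n})$. ∎

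## IV. Conclusions

For trapped equatorial orbits in a dipole field, ellipticity implies nonlinear stability with no exceptional energy. Every window carries a positive volume of quasi-periodic orbits. Xie and Liu [8] associate their three sets with $W_0$, $W_1$ and $W_2$, so Theorem 1 establishes those sets and all the later ones. Part (d) also accounts for the connection they noticed between these sets and stable periodic orbits of the meridian plane.

Apart from the factor $n$, the volumes decay at the rate $\mu^2\approx1/169$ per window, which explains why scans resolve so few of them. Reference [8] displays nearly equatorial regular orbits in its two high-energy sets at $h=0.028694$ and $h=0.031051$. Their distances from $1/32$ have the ratio $0.078$, already close to $\mu$.

We have not computed the constants in Theorem 2, so the percentages quoted in Ref. [8] remain numerical results. Islands unrelated to equatorial orbits, including those above $1/32$, are not treated here.

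## Data availability

No data were generated in this study.

## Appendix

Here we reduce the form $G_4$ of Eq. (8) to a negative definite one. We write $U_1\equiv U_2$ if $U_1-U_2$ is the derivative, along Eq. (4), of a quartic form with $T$-periodic coefficients. Put

$$S=\sin\psi,\quad \Sigma=S^2\in[0,1],\quad q=R\lambda,\quad e=\tfrac12(P^2+3q^2).$$

**Removal of the poles.** Equations (2), (4) and (5) give

$$e_0'=-u^2X\lambda^2,\qquad e'=X(2P^2-3SqP-9q^2),\qquad X''/X=2-3u+2X^2,$$

$$e_0+X^2(\lambda^2/X)'=e-\tfrac52X^2\lambda^2. \tag{A1}$$

Integration by parts gives

$$e_0(\lambda^2/X)'\equiv u^2\lambda^4,\qquad X^2[(\lambda^2/X)']^2\equiv4\lambda^2p^2+(X''/X)\lambda^4 .$$

Squaring Eq. (A1) and dividing by $2X^2$, we obtain

$$G_4\equiv\frac{e^2}{2X^2}-\frac52\lambda^2e+\frac{25}8X^2\lambda^4-2\lambda^2p^2+\Big(\frac\delta6-\frac56\delta^2-X^2\Big)\lambda^4 .$$

Substitute $p=P-2X\lambda$ and subtract $\frac16(X\lambda^4)'=(\frac16\delta-\frac13\delta^2-\frac32X^2)\lambda^4+\frac23X\lambda^3P$. This leaves

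$$G_4\equiv\frac{e^2}{2X^2}-\frac{13}4\lambda^2P^2+\frac{22}3X\lambda^3P-\Big(\frac{17}4\delta^2+\frac{65}8X^2\Big)\lambda^4 .$$

Since $(\delta/X)'=-\Omega R^2/X^2$, adding the derivative of $\delta e^2/(2X\Omega R^2)$ cancels the pole. We get $G_4\equiv R^{-2}\Gamma_1$, where

$$\Gamma_1=-\tfrac{13}4q^2P^2+\tfrac{22}3Sq^3P-\big(\tfrac{17}4+\tfrac{31}8\Sigma\big)q^4+we(2P^2-3SqP-9q^2)-w^2e^2 .$$

**The definite form.** For a quartic form $\Psi$, let $L\Psi=R^2(R^{-3}\Psi)'$. It is computed from

$$L(q^iP^j)=iq^{i-1}P^{j+1}+(3-3i+2j)Sq^iP^j-3j(1+\Sigma)q^{i+1}P^{j-1},$$

$$w'/R=-SD,\qquad (wS)'/R=1-\Sigma-\Sigma D,\qquad D=(1+w)(1+2w).$$

We choose

$$\Psi=\big(\tfrac5{24}-\beta_1w\big)q^3P-\tfrac18(1+6w)qP^3+\beta_2\,wSq^2P^2,$$

with $(\beta_1,\beta_2)=(\frac74,\frac32)$ for $w\ge0$ and $(\beta_1,\beta_2)=(-\frac32,0)$ for $w\le0$. This form is continuous at $w=0$. Hence $G_4\equiv R^{-2}\Gamma$ with $\Gamma=\Gamma_1+L\Psi$. Expanding,

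$$-8\Gamma=A_0P^4-A_1SqP^3+A_2q^2P^2-A_3Sq^3P+A_4q^4,$$

with the following coefficients.

| | $w\ge0$ | $w\le0$ |
|---|---|---|
| $A_0$ | $1-2w+2w^2$ | $1-2w+2w^2$ |
| $A_1$ | $-6w+12w^2$ | $-30w+12w^2$ |
| $A_2$ | $12w^2+\Sigma(15-30w+24w^2)$ | $12-78w+12w^2-9\Sigma(1+6w)$ |
| $A_3$ | $66-(10+72\Sigma)w+28w^2$ | $40-120w-24w^2$ |
| $A_4$ | $39+36\Sigma+(66-42\Sigma)w+18w^2$ | $39+36\Sigma+(144+36\Sigma)w+18w^2$ |

By Eq. (3), it remains to show that $-\Gamma$ is positive definite for $w\ge-1/6$ and $|S|\le1$. We write $[b_1,b_2,b_3]$ for the quadratic form $b_1P^2-b_2SqP+b_3q^2$. It is positive definite if $b_1>0$ and $4b_1b_3>\Sigma b_2^2$.

**The case $w\ge0$.** Here

$$-8\Gamma=\tfrac12(P^2-4q^2)^2+\tfrac12\big((2w-1)P^2-6wSqP\big)^2+q^2(f_0+wf_1+w^2f_2),$$

where

$$f_0=[4+15\Sigma,\,66,\,31+36\Sigma],\quad f_1=[-30\Sigma,\,-10-72\Sigma,\,66-42\Sigma],\quad f_2=[12+6\Sigma,\,28,\,18].$$

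The following four forms are positive definite. We use that the maximum of $\Sigma(a-b\Sigma)^2$ on $[0,a/b]$ is $4a^3/(27b)$.

* For $f_0$, we have $4b_1b_3-\Sigma b_2^2=16(31-120\Sigma+135\Sigma^2)$, whose discriminant is negative.
* For $f_2$, we have $4b_1b_3\ge864>784\ge\Sigma b_2^2$.
* For $f_3=f_0+\frac12f_1=[4,\,61-36\Sigma,\,64+15\Sigma]$, we have $4b_1b_3\ge1024>935>\Sigma b_2^2$.
* For $f_4=f_1+2f_2=[24-18\Sigma,\,46-72\Sigma,\,102-42\Sigma]$, we have $4b_1b_3\ge1440>676\ge\Sigma b_2^2$.

The form $f_0+wf_1+w^2f_2$ equals $(1-2w)f_0+2wf_3+w^2f_2$, which is positive definite for $0\le w\le1/2$. It also equals $f_3+(w-\frac12)f_4+(w-1)^2f_2$, which is positive definite for $w\ge1/2$. So $-\Gamma>0$ when $q\neq0$. When $q=0$ and $P\ne0$, the first square is positive.

**The case $-1/6\le w\le0$.** The coefficient of $w^2$ in $-8\Gamma$ is

$$2(P^2-3SqP-2q^2)^2+(20-18\Sigma)q^2P^2+10q^4\ge0 .$$

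The remaining part is affine in $w$, so it suffices to check it at the two ends. At $w=0$ it equals

$$(P^2-4q^2)^2+q^2\,[20-9\Sigma,\,40,\,23+36\Sigma].$$

Here $b_1\ge11$, $b_3>0$ and $b_3\ge59\Sigma$, and $4\cdot11\cdot59>40^2$. At $w=-1/6$ it equals

$$\tfrac43\big(P^2-\tfrac{15}8SqP\big)^2+q^2\,[25-\tfrac{75}{16}\Sigma,\,60,\,15+30\Sigma].$$

Here $b_1>20$, $b_3>0$ and $b_3\ge45\Sigma$, and $4\cdot20\cdot45=60^2$. Both ends are positive definite. This completes the proof of Lemma 3.
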